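\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Enclosing arbitrary electromagnetic obstacles in dissipative media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
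We reconstruct the outer shape of an arbitrary compact hard or soft obstacle for
Maxwell's equations, embedded in a known and possibly dissipative medium, from
partial boundary data at one frequency. Only points which have no effect on the
direct problem are lost. For solid obstacles, any local reciprocal boundary
condition is allowed, and it need not be known. In isotropic media we give
explicit formulas for the support function in terms of complex geometric optics
solutions.
\end{abstract}
\maketitle

\section{Introduction}

A body $\Omega\subset\R^3$ with known permittivity $\eps$, permeability $\mu$ and
conductivity $\sigma$ contains an unknown impenetrable obstacle $D$. At the
frequency $\omega>0$ the fields satisfy
\[
\nabla\wedge E=i\omega\mu H,\qquad \nabla\wedge H=-i\omega\gamma E
\quad\text{in }\Omega\setminus D,\qquad \gamma=\eps+i\sigma/\omega .
\]
The obstacle is called \emph{hard} if $\nu\wedge H=0$ on it, and \emph{soft} if
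$\nu\wedge E=0$ on it. We want to find $D$ from the impedance map
$\Lambda_D:\nu\wedge E|_{\partial\Omega}\mapsto\nu\wedge H|_{\partial\Omega}$.

Ikehata's enclosure method \cite{I1,I2} reads off the support function
$h_D(\rho)=\sup_{x\in D}x\cdot\rho$ from the response to complex geometric optics
(CGO) solutions \cite{SU}. Zhou \cite{Z} brought the method to Maxwell's equations,
using the solutions of Ola and Somersalo \cite{OS}. The theorem of \cite{Z} gives
$h_D(\rho)$ in an isotropic $C^3$ medium when $\sigma=0$, $\partial D$ is smooth,
and the supporting plane touches $D$ at one point, of nonzero Gaussian curvature.
Kar and Sini \cite{KS}, following the acoustic work \cite{SY}, removed the
curvature condition and allowed Lipschitz boundaries, in a homogeneous lossless
background. Penetrable obstacles in lossless anisotropic media are treated in
\cite{KLS}. Ikehata \cite{I3} handled penetrable obstacles for the Schr\"odinger
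equation with a complex potential, and pointed to the Maxwell system in an
absorbing medium as a case still to be treated.

We remove the hypotheses of \cite{Z} on the dissipation and on the geometry of $D$.
The obstacle is now any compact set. It may have cusps, a fractal boundary or
infinitely many components, or be a screen. There are three results.
\begin{enumerate}
\item The whole outer shape of $D$, and not only its convex hull, is reconstructed
from inputs and outputs on two arbitrary open parts of $\partial\Omega$. The
medium may be anisotropic, dissipative and merely bounded, provided that unique
continuation holds (Theorem \ref{thm:shape}).
\item In the media of \cite{Z}, with any $\sigma\ge0$, the number $h_D(\rho)$ is, for
every $\rho$, the exponential growth rate of $\Lambda_D-\Lambda_\emptyset$ on pairs
of CGO solutions with two independent parameters (Theorem \ref{thm:hull}).
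\item The classical formula, with one parameter and a true limit, holds for
Lipschitz hard or soft obstacles and any $\sigma\geq0$. It holds for \emph{every}
compact hard obstacle on which $\sigma>0$ (Theorem \ref{thm:one}).
\end{enumerate}
In (1) and (2) the boundary condition need not be known, and for solid obstacles it
may be any local reciprocal one.

The proofs in \cite{Z,KS} absorb the negative terms of an energy identity by
regularity theory near $\partial D$. For a general compact set there is no such
theory, and the compact embeddings for Maxwell's equations are not available. For
(1) and (2) we show instead that a bounded indicator function forces the reflected
fields to continue across a point of $D$, and then that the boundary condition
imposes no constraint near that point. The link between weak responses and
continuation of fields comes from the no response test \cite{LP,P}, the range test
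\cite{PSK} and the scattering support \cite{KuS}; see also \cite{R}. The indicator
in (1) is a multi-wave no response functional, and Runge approximation is used as
in \cite{Is}. The new points are Lemmas \ref{lem:key} and \ref{lem:dense}, the
continuation result in Proposition \ref{prop:PW}, and the arguments of Section 5.

Section 2 sets up the direct problem and states the main result. Section 3
constructs the CGO solutions. The reconstruction schemes are proved in Section 4,
and the one-parameter formula in Section 5. Appendix A concerns removable points
and well-posedness.

\section{Direct problems and the main result}

Let $\Omega\subset\R^3$ be a bounded domain with smooth connected boundary and outer
normal $\nu$. We consider two classes of media.
\begin{itemize}
\item[(A)] $\eps,\mu,\sigma\in L^\infty(\R^3)$ are real symmetric matrices, $\eps$ and
$\mu$ are uniformly positive definite, and $\sigma\ge0$. Unique continuation holds:
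a solution of Maxwell's equations in a connected open set which vanishes in a ball
vanishes identically.
\item[(B)] $\eps,\mu>0$ and $\sigma\ge0$ are scalar, and
$\eps-\eps_0,\ \mu-\mu_0,\ \sigma\in C_c^3(\Omega)$ for some constants
$\eps_0,\mu_0>0$.
\end{itemize}
Class (B) is that of \cite{Z}, without the restriction $\sigma=0$. It is contained
in (A); see Section 3. So are the Lipschitz anisotropic media with $\sigma=0$
\cite{NW}.

\medskip\noindent\textbf{Notations.}
The dot product is bilinear. For $u=(E,H)$ and $u'=(E',H')$ in
$\cH(U):=H(\curl,U)^2$ put
\[
Mu=(\nabla\wedge H+i\omega\gamma E,\ \nabla\wedge E-i\omega\mu H),\qquad
J(u,u')=E\wedge H'+H\wedge E' .
\]
Then
\begin{equation}\label{green}
\nabla\cdot J(u,u')=Mu\cdot u'-u\cdot Mu'.
\end{equation}
The two components of a field $w$ are written $E_w,H_w$. Let $D\subset\Omega$ be
compact and nonempty, and $O=\Omega\setminus D$. The union of $D$ with the bounded
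components of $\R^3\setminus D$ is denoted by $\widehat D$. Thus $\widehat D=D$ if
$O$ is connected. A \emph{cutoff} is a real $\psi\in C_c^\infty(\Omega)$ equal to $1$
near $D$. The commutator $[M,\psi]$ is a multiplication operator supported in
$\supp\nabla\psi$.

Let $V_D$ be the closure of $C_c^\infty(O)^3$ in $H(\curl,\Omega)$. It is
$H_0(\curl,O)$ extended by zero, so its elements and their curls vanish a.e.\ on
$D$. We write $F\equiv F'$ if $\psi(F-F')\in V_D$ for one, and hence every, cutoff.
A point $x\in D$ is \emph{removable} if $C_c^\infty(B)^3\subset V_D$ for some ball
$B\ni x$. We call $D$ \emph{solid} if $|D\cap B|>0$ for every ball $B$ centered in
$D$. The closure of any open set is solid.

\medskip\noindent\textbf{Obstacles.}
A boundary condition is a linear subspace $X\subset\cH(O)$ containing all fields
that vanish near $D$. An \emph{obstacle} is a pair $(D,X)$ of one of three types.
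\begin{itemize}
\item \emph{Hard}: $X=\{u:H\equiv0\}$, and $D$ has no removable points.
\item \emph{Soft}: $X=\{u:E\equiv0\}$, and $D$ has no removable points.
\item \emph{Reciprocal}: $D$ is solid, and for all $u,u'\in X$ and all
$\chi\in W^{1,\infty}(O)$ vanishing near $\partial\Omega$,
\begin{equation}\label{recip}
\int_O\nabla\cdot\big(\chi J(u,u')\big)\,dx=0 .
\end{equation}
\end{itemize}
Excluding removable points is a normalization: deleting them from an arbitrary
compact set does not change the direct problem (Proposition \ref{prop:rem}).
Condition \eqref{recip} is the weak form of $\nu\cdot J(u,u')=0$ on $\partial D$. It
covers the impedance conditions $\nu\wedge H=\lambda E_{\rm tan}\in L^2(\partial D)$ on
Lipschitz boundaries, with any bounded symmetric complex tensor $\lambda$. It also
covers finite disjoint unions of solid obstacles of different types.

\medskip\noindent\textbf{Admissibility.}
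We assume throughout that $\omega$ is \emph{non-resonant}. This means that for each
$j\in L^2(O)^6$ there is exactly one $u=R_Dj\in X$ with $Mu=j$ and
$\nu\wedge E|_{\partial\Omega}=0$, that $R_D:L^2(O)^6\to\cH(O)$ is bounded, and that
the same holds without the obstacle, with solution operator $R_\emptyset$. For hard
or soft obstacles this is automatic if $\sigma$ is uniformly positive near $D$
(Proposition \ref{prop:wp}).

A \emph{background solution} is a $u\in\cH(\Omega)$ with $Mu=0$. Its total field
\begin{equation}\label{total}
u^D=(1-\psi)u+R_D[M,\psi]u
\end{equation}
is the unique element of $X$ with $Mu^D=0$ and $\nu\wedge E^D=\nu\wedge E$ on
$\partial\Omega$. We set $\Lambda_D(\nu\wedge E)=\nu\wedge H^D$ and
$\Lambda_\emptyset(\nu\wedge E)=\nu\wedge H$, and call $w=u^D-u$ the \emph{reflected
field}. For two background solutions the measured quantity is
\[
\cB(u,u')=\int_{\partial\Omega}(\Lambda_D-\Lambda_\emptyset)(\nu\wedge E)\cdot E'\,dS ,
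\]
understood as a duality of tangential traces. By \eqref{green},
\begin{equation}\label{current}
\cB(u,u')=\int_\Omega j\cdot u'\,dx,\qquad j=M((1-\psi)w)=-[M,\psi]w .
\end{equation}
Together with \eqref{total} this gives, for every cutoff $\psi$,
\begin{equation}\label{upper}
\|w\|_{L^2(O)}\le C_\psi\|u\|_{L^2(\supp\psi)},\qquad
|\cB(u,u')|\le C_\psi\|u\|_{L^2(\supp\psi)}\|u'\|_{L^2(\supp\psi)} .
\end{equation}

\medskip\noindent\textbf{Main result.}
Fix nonempty open sets $\Gamma_1,\Gamma_2\subset\partial\Omega$, possibly disjoint. Let
$\mathcal D(\Gamma_l)$ be the space of smooth tangential fields with compact support
in $\Gamma_l$.

\begin{theorem}\label{thm:main}
Let the medium satisfy {\rm(A)}, let $(D,X)$ be any obstacle, and let $\omega$ be
non-resonant. Then $\widehat D$ can be reconstructed from
$\{\Lambda_Df|_{\Gamma_2}:f\in\mathcal D(\Gamma_1)\}$, without knowledge of $X$, by
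formula \eqref{shape}. If {\rm(B)} holds, then for every $\rho\in\mathbb S^2$ the
value $h_D(\rho)$ is given in terms of $\Lambda_D$ by the enclosure formula
\eqref{hull}.
\end{theorem}

\section{Complex geometric optics solutions}

In this section we assume (B). We need CGO solutions with remainders that are small
in $C^1$, and a completeness property of these solutions. Fix $\rho\in\mathbb S^2$,
and put $k=\omega\sqrt{\eps_0\mu_0}$,
\[
S_\rho=\{\theta\in\mathbb S^2:\theta\cdot\rho=0\},\qquad
\zeta(s,\theta)=s\rho+i\sqrt{s^2+k^2}\,\theta .
\]

\subsection{The Faddeev operator}
For real $|s|\ge1$ let $\cS_s$ be the space of distributions $y$ for which
$e^{-s\rho\cdot x}y$ is tempered and has a locally integrable Fourier transform. It is
stable under differentiation and contains the compactly supported distributions.
Put $\|y\|_s=\sup e^{-s\rho\cdot x}|y|$. For compactly supported $f$ define
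\[
g_sf=e^{s\rho\cdot x}\mathcal F^{-1}\big(p_s^{-1}\mathcal F(e^{-s\rho\cdot x}f)\big),
\qquad p_s(\xi)=|\xi|^2-2is\rho\cdot\xi-s^2-k^2 .
\]
The symbol $p_s$ vanishes simply on a circle and nowhere else. So $g_sf$ is the only
solution in $\cS_s$ of $(-\Delta-k^2)y=f$, and scaling gives
$\|p_s^{-1}\|_{L^{5/3}}\le C|s|^{-1/5}$. For bounded $f$ supported in $\Omega$ we get
\begin{equation}\label{fad}
\|g_sf\|_s\le C|s|^{-1/5}\|f\|_s,\qquad \|\nabla g_sf\|_s\le C|s|^{4/5}\|f\|_s .
\end{equation}
The first bound follows from the H\"older and Hausdorff--Young inequalities. The
second follows from the interior gradient estimate for $\Delta$ on balls of radius
$1/|s|$. Consequently, if $q$ is a bounded matrix supported in $\Omega$ and $|s|$ is
large, the equation $(-\Delta-k^2+q)y=f$ has exactly one locally bounded solution in
$\cS_s$, and it obeys the bounds \eqref{fad}.

The operator $g_s$ is a convolution. Its kernel satisfies $g_{-s}(x)=g_s(-x)$ and
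\begin{equation}\label{resid}
g_{-s}(x)-g_{-s'}(x)=\frac1{8\pi^2}\int_s^{s'}\!\!\int_{S_\rho}
e^{-\zeta(r,\theta)\cdot x}\,d\theta\,dr,\qquad s,s'\ge1 .
\end{equation}
Indeed, the Fourier transform of $g_{-s}$ in the variables orthogonal to $\rho$ is
\[
\frac1{2\pi i}\int_{\operatorname{Re}z=-s}\frac{e^{z\rho\cdot x}}{\lambda^2-z^2}\,dz,
\qquad\lambda^2=|\xi'|^2-k^2 .
\]
If $s<\lambda<s'$, moving the contour to $\operatorname{Re}z=-s'$ produces the
residue $e^{-\lambda\rho\cdot x}/(2\lambda)$. Now use
$d\xi'=\lambda\,d\lambda\,d\theta$.

\subsection{Maxwell's equations}
We use the reduction of \cite{OS}, written with quaternions as in \cite{K}. For
$j=(j_1,j_2)$ consider the system, with two additional scalar unknowns,
\begin{equation}\label{aug}
\begin{aligned}
\nabla\wedge H+i\omega\gamma E+\mu^{-1}\nabla\Phi&=j_1,&
i\omega\nabla\cdot(\gamma E)-\omega^2\gamma\Phi&=\nabla\cdot j_1,\\
\nabla\wedge E-i\omega\mu H+\gamma^{-1}\nabla\Psi&=j_2,&
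-i\omega\nabla\cdot(\mu H)-\omega^2\mu\Psi&=\nabla\cdot j_2 .
\end{aligned}
\end{equation}
When $\Phi=\Psi=0$ it is equivalent to $Mu=j$. Taking divergences gives
\[
\nabla\cdot(\mu^{-1}\nabla\Phi)+\omega^2\gamma\Phi=0,\qquad
\nabla\cdot(\gamma^{-1}\nabla\Psi)+\omega^2\mu\Psi=0 .
\]
So $\mu^{-1/2}\Phi$ and $\gamma^{-1/2}\Psi$ solve homogeneous Schr\"odinger equations
of the type just discussed. Hence, for large $|s|$,
\begin{equation}\label{scal}
\Phi,\Psi\in\cS_s\cap L^\infty_{\rm loc}\quad\Longrightarrow\quad\Phi=\Psi=0 .
\end{equation}

Identify $\C\oplus\C^3$ with the complex quaternions, so that
$ab=-a\cdot b+a\wedge b$ for vectors. Let $\partial=\sum_l\mathbf i_l\partial_l$ act
on the left; then $\partial^2=-\Delta$. Put $\kappa=\omega\gamma^{1/2}\mu^{1/2}$ and
\begin{gather*}
Z=(\mathbf e,\mathbf h)=(\gamma^{-1/2}\Psi+\gamma^{1/2}E,\ \mu^{-1/2}\Phi+\mu^{1/2}H),\\
WZ=\Big(\mathbf e\frac{\nabla\gamma}{2\gamma}-i\kappa\mathbf h,\
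\mathbf h\frac{\nabla\mu}{2\mu}+i\kappa\mathbf e\Big).
\end{gather*}
Separating scalar and vector parts shows that \eqref{aug} is $(\partial+W)Z=F$, where
\[
F=\Big(\frac{i\,\nabla\cdot j_1}{\omega\gamma^{1/2}}+\gamma^{1/2}j_2,\
-\frac{i\,\nabla\cdot j_2}{\omega\mu^{1/2}}+\mu^{1/2}j_1\Big).
\]
The matrix $W$ commutes with left multiplications, so $[\partial,W]$ has order zero.
Outside a compact subset of $\Omega$ it equals a constant $W_0$ with $W_0^2=k^2$.
Therefore
\begin{equation}\label{fact}
(\partial\pm W)(\partial\mp W)=-\Delta-k^2+q_\pm,\qquad
q_\pm=k^2-W^2\mp[\partial,W]\in C^1_c(\Omega).
\end{equation}
In particular $Mu=0$ implies $(-\Delta-k^2+q_-)Z=0$. So solutions are $C^1$, their
interior $C^1$ norms are bounded by their $L^2$ norms, and unique continuation holds.

\begin{lemma}\label{lem:G}
There is $\tau_0\geq1$ such that, for $|s|\ge\tau_0$ and $j\in C^1_c(\Omega)^6$, the
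equation $Mu=j$ in $\R^3$ has exactly one continuous solution $u=\cG_sj$ in $\cS_s$.
It satisfies $\|\cG_sj\|_s\le C|s|(\|j\|_s+\|\nabla j\|_s)$.
\end{lemma}

\begin{proof}
Solve $(-\Delta-k^2+q_+)Y=F$ in $\cS_s$, put $Z=(\partial-W)Y$, and use \eqref{fad}
and \eqref{scal}. Uniqueness follows from that for $-\Delta-k^2+q_-$.
\end{proof}

Let $M_0=M_0(\nabla)$ be the operator $M$ for the constants $\eps_0,\mu_0$. Then
$Q=M-M_0$ is a diagonal matrix in $C^3_c(\Omega)$. Let $\zeta=\zeta(\tau,\theta)$,
$n=\rho\wedge\theta$ and $\tilde\zeta=\sqrt{\tau^2+k^2}\rho+i\tau\theta$. We have
$\zeta\wedge n=i\tilde\zeta$ and $\zeta\wedge\tilde\zeta=-ik^2n$. So the
two-dimensional kernel of $M_0(\zeta)$ has the orthogonal basis
\[
p^{\rm e}=\eps_0^{-1/2}(\tilde\zeta,\,-\omega\eps_0n),\qquad
p^{\rm m}=\mu_0^{-1/2}(\omega\mu_0n,\,\tilde\zeta).
\]
For $\tau\ge\tau_0$ and $a\in\{{\rm e},{\rm m}\}$ define
\[
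u^a_{\tau,\theta}=(1-\cG_\tau Q)(p^ae^{\zeta\cdot x}).
\]
This is the unique solution of $Mu=0$ with $u-p^ae^{\zeta\cdot x}\in\cS_\tau$. The
polarization used in \cite{Z} is $a={\rm m}$.

\begin{proposition}\label{prop:cgo}
As $\tau\to\infty$, with remainders measured in $C^1(\overline\Omega)$ and uniformly
in $\theta$,
\begin{align*}
u^{\rm e}_{\tau,\theta}&=\tau e^{\zeta\cdot x}
\big[(\gamma^{-1/2}(\rho+i\theta),\,0)+\mathcal O(\tau^{-1/5})\big],\\
u^{\rm m}_{\tau,\theta}&=\tau e^{\zeta\cdot x}
\big[(0,\,\mu^{-1/2}(\rho+i\theta))+\mathcal O(\tau^{-1/5})\big].
\end{align*}
\end{proposition}

\begin{proof}
Let $z_0=\operatorname{diag}(\eps_0^{1/2},\mu_0^{1/2})p^a$, so that
$(\zeta+W_0)z_0=0$. Since $\zeta\rho+\rho\zeta=-2\tau$, the bounded vector
$y_0=-\rho z_0/(2\tau)$ satisfies $(\zeta-W_0)y_0=z_0$. The operator
$e^{-\zeta\cdot x}g_\tau e^{\zeta\cdot x}$ commutes with derivatives and
$q_+\in C_c^1$. Hence, by \eqref{fad}, the equation
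\[
v=-e^{-\zeta\cdot x}g_\tau\big(e^{\zeta\cdot x}q_+(y_0+v)\big)
\]
has a solution with $\|v\|_{C^1}\le C\tau^{-1/5}$ and
$\|\nabla v\|_{C^1}\le C\tau^{4/5}$. Then
\[
Z=(\partial-W)\big(e^{\zeta\cdot x}(y_0+v)\big)=e^{\zeta\cdot x}(z_0+r),\qquad
r=(W_0-W)y_0+(\zeta+\partial-W)v,
\]
solves $(\partial+W)Z=0$. Here $\|r\|_{C^1}\le C\tau^{4/5}$ and
$e^{\zeta\cdot x}r\in\cS_\tau$. As $z_0$ has no scalar parts, \eqref{scal} shows that
$Z$ has none. By uniqueness, $Z$ corresponds to $u^a_{\tau,\theta}$.
\end{proof}

The next result is of Paley--Wiener type. Its proof is a real-parameter form of the
$\bar\partial$-equation of inverse scattering theory \cite{HN}.

\begin{proposition}\label{prop:PW}
Let $j\in C_c^1(\Omega)^6$ be supported in $\{x\cdot\rho\le b\}$, and let $t<b$.
Suppose that
\[
\Big|\int j\cdot u^a_{s,\theta}\,dx\Big|\le Ae^{ts}\qquad
\text{for all }s\ge\tau_0,\ \theta\in S_\rho,\ a\in\{{\rm e},{\rm m}\}.
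\]
Then there is a solution of $M\tilde v=0$ in $\{x\cdot\rho>t\}$ which equals
$\cG_{-\tau_0}j$ in $\{x\cdot\rho>b\}$. For $\delta>0$ it satisfies
$|\tilde v|\le C_\delta A$ in $\{x\cdot\rho\ge t+\delta\}$, with $C_\delta$
independent of $j$ and $b$.
\end{proposition}

\begin{proof}
The operator
\[
M^\sharp(\nabla)=\begin{pmatrix}
\frac{i}{\omega\eps_0}(k^2+\nabla\nabla\cdot)&\nabla\wedge\\[2pt]
\nabla\wedge&-\frac{i}{\omega\mu_0}(k^2+\nabla\nabla\cdot)\end{pmatrix}
\]
satisfies $M_0M^\sharp=M^\sharp M_0=-\Delta-k^2$ and
$M^\sharp(-\zeta)^T=M^\sharp(\zeta)$. So $\cG^0_s=M^\sharp(\nabla)g_s$ gives the unique
solution in $\cS_s$ of $M_0u=f$ for compactly supported $f$. It maps $L^2_{\rm comp}$
to $L^2_{\rm loc}$, and its transpose is $\cG^0_{-s}$.

Put $v_s=\cG_{-s}j$ and $j_s=j-Qv_s$, so that $v_s=\cG^0_{-s}j_s$. Write
$u=u^a_{s,\theta}$ and $\zeta=\zeta(s,\theta)$. Since
$u+\cG^0_sQu=p^ae^{\zeta\cdot x}$, transposition gives
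\begin{equation}\label{transp}
\int j\cdot u\,dx=\int(j_s+Q\cG^0_{-s}j_s)\cdot u\,dx
=\int j_s\cdot p^ae^{\zeta\cdot x}\,dx .
\end{equation}
Each component of $c(s,\theta):=M^\sharp(-\zeta)\int e^{\zeta\cdot y}j_s(y)\,dy$ has
the form $\int j_s\cdot pe^{\zeta\cdot y}dy$, where $p$ is a column of
$M^\sharp(\zeta)$. Such a $p$ lies in $\ker M_0(\zeta)$ and has length at most $Cs^2$.
Thus \eqref{transp} yields $|c(s,\theta)|\le CAs^2e^{ts}$.

For $s,s'\ge\tau_0$ let $d=(\cG^0_{-s}-\cG^0_{-s'})j_{s'}$. By \eqref{resid}, $d$ is a
smooth solution of $M_0d=0$, and it is $\mathcal O(|s-s'|)$ in $C^1_{\rm loc}$ for
bounded $s,s'$. The continuous field
\[
v_{s'}+d-\cG_{-s}Qd=\cG^0_{-s}j_{s'}-\cG_{-s}Qd
\]
lies in $\cS_{-s}$ and is mapped to $j$ by $M$, so it equals $v_s$. It follows that
$v_s$ and $j_s$ are locally Lipschitz in $s$. Dividing by $s'-s$, letting $s'\to s$
and using \eqref{resid} again, we find
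\[
-\partial_sv_s=\frac1{8\pi^2}(1-\cG_{-s}Q)\int_{S_\rho}
e^{-\zeta(s,\theta)\cdot x}c(s,\theta)\,d\theta .
\]
Lemma \ref{lem:G} now gives $|\partial_sv_s(x)|\le CAs^4e^{s(t-x\cdot\rho)}$. So, as
$s\to\infty$, the solutions $v_{\tau_0}-v_s$ of the homogeneous equation converge
uniformly on $\{x\cdot\rho\ge t+\delta\}$ to a solution $\tilde v$ with the stated
bound. Finally $|v_s(x)|\le Cs\|j\|_{C^1}e^{s(b-x\cdot\rho)}\to0$ when
$x\cdot\rho>b$.
\end{proof}

\section{Reconstruction schemes}

A \emph{test domain} is an open set $G\Subset\Omega$ with $\Omega\setminus\overline G$
connected. Let $u_f$ be the background solution with
$\nu\wedge E|_{\partial\Omega}=f$. If $g\in\mathcal D(\Gamma_2)$, then $\cB(u_f,u_g)$
involves only $\Lambda_Df|_{\Gamma_2}$ and known quantities.

\begin{definition}
For a test domain $G$ and $\tau>0$, put
$\|f\|_{G,\tau}=\|u_f\|_{L^2(G)}+\tau^{-1}\|u_f\|_{L^2(\Omega)}$ and
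\[
I_G(\tau)=\sup\big\{|\cB(u_f,u_g)|:\ f\in\mathcal D(\Gamma_1),\
g\in\mathcal D(\Gamma_2),\ \|f\|_{G,\tau}\le1,\ \|g\|_{G,\tau}\le1\big\}.
\]
\end{definition}

This function is finite by \eqref{upper}, and nondecreasing in $\tau$.

\begin{theorem}\label{thm:shape}
Assume {\rm(A)}, and let $(D,X)$ be any obstacle. If $D\subset G$, then $I_G$ is
bounded. If $D\not\subset\overline G$, then $I_G(\tau)\to\infty$ as $\tau\to\infty$.
Consequently
\begin{equation}\label{shape}
\widehat D=\bigcap\big\{\overline G:\ G\text{ is a test domain and }I_G
\text{ is bounded}\big\}.
\end{equation}
\end{theorem}

For half-spaces the CGO solutions make the test explicit. Fix an orthonormal pair
$\theta_1,\theta_2\in S_\rho$ and let $\Theta=\{\theta_1,-\theta_1,\theta_2\}$. The
vectors $\rho+i\theta$, $\theta\in\Theta$, form a basis of $\C^3$.

\begin{definition}
Under (B), for $\tau,s\ge\tau_0$ and $t\in\R$, put
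\[
m_\rho(\tau,s)=\sup_{\substack{\theta\in\Theta,\ \theta'\in S_\rho\\
a,a'\in\{{\rm e},{\rm m}\}}}\big|\cB(u^a_{\tau,\theta},u^{a'}_{s,\theta'})\big|,
\qquad I_\rho(\tau,t)=\sup_{s\ge\tau_0}e^{-t(\tau+s)}m_\rho(\tau,s)\in[0,\infty].
\]
\end{definition}

Each $\tau$ requires six measurements. The parameters $s,\theta',a'$ enter only in
the processing of the outputs.

\begin{theorem}\label{thm:hull}
Assume {\rm(B)}, let $(D,X)$ be any obstacle, and let $\rho\in\mathbb S^2$. As
$\tau\to\infty$, the function $I_\rho(\tau,t)$ tends to $0$ if $t>h_D(\rho)$ and to
$\infty$ if $t<h_D(\rho)$. Moreover
\begin{equation}\label{hull}
h_D(\rho)=\inf\big\{t:\lim_{\tau\to\infty}I_\rho(\tau,t)=0\big\}
=\limsup_{\tau+s\to\infty}\frac{\log m_\rho(\tau,s)}{\tau+s}.
\end{equation}
\end{theorem}

These two theorems contain Theorem \ref{thm:main}.

\subsection{Two key lemmas}
The first lemma says that the boundary condition is a real constraint near each
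point of $D$, from each side. It is the only place in this section where the type
of the obstacle is used.

\begin{lemma}\label{lem:key}
Let $B\Subset\Omega$ be a ball centered at $x_0\in D$, and let $U$ be a nonempty union
of components of $B\setminus D$. Let $\cZ$ be the closed linear span in $\cH(O)$ of
the fields $\chi1_Uu$ with $\chi\in C^1_c(B)$ and $u\in X$. Then $1_U\phi\notin\cZ$
for some $\phi\in C_c^\infty(B)^6$.
\end{lemma}

\begin{proof}
The function $1_U$ is locally constant in $B\setminus D$. So $\chi1_U$ belongs to
$C^1(O)\cap W^{1,\infty}(O)$ and vanishes near $\partial\Omega$. Suppose that
$1_UC_c^\infty(B)^6\subset\cZ$. We claim that
\begin{equation}\label{curl0}
\int_U\nabla\wedge\varphi\,dx=0\qquad\text{for all }\varphi\in C_c^\infty(B)^3 .
\end{equation}

In the hard case the magnetic component of each element of $\cZ$ lies in $V_D$, and
in the soft case the electric one does. So $1_U\varphi\in V_D$. This gives
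\eqref{curl0}, since $\int_O\nabla\wedge F\,dx=0$ for all $F\in V_D$.

In the reciprocal case, the continuous bilinear form
$(z,z')\mapsto\int_O\nabla\cdot J(z,z')\,dx$ vanishes on the generators of $\cZ$ by
\eqref{recip}, and hence on $\cZ\times\cZ$. Take $z=1_U(\varphi,0)$ and
$z'=1_U(0,\varphi')$, where $\varphi'\in C_c^\infty(B)^3$ equals an arbitrary constant
vector near $\supp\varphi$. This gives \eqref{curl0} again.

By \eqref{curl0}, $\nabla1_U=0$ in $B$ in the sense of distributions. As $U$ is open
and nonempty, $|B\setminus U|=0$. This is impossible if $D$ is solid. In the hard and
soft cases it gives $\varphi=1_U\varphi\in V_D$ for all $\varphi$. Then $x_0$ is
removable, which is also excluded.
\end{proof}

In a rough medium the solutions need not provide a continuous frame of $\C^6$. The
second lemma is a substitute for such a frame.

\begin{lemma}\label{lem:dense}
Assume {\rm(A)}, and let $B\Subset\Omega$ be a ball. Consider the fields $\chi v$, where
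$B'\subset B$ is a ball, $\chi\in C_c^\infty(B')$, $v\in\cH(B')$ and $Mv=0$. Their
closed linear span in $\cH(\Omega)$ contains $C_c^\infty(B)^6$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(B)^6$, and let $\eta\in C_c^\infty(B)$ equal $1$ on
$\supp\phi$. Then $\phi=\eta R_\emptyset M\phi$. By density it suffices to approximate
$\eta u$, where $u=R_\emptyset j$ and $j=(j_1,j_2)\in C_c^\infty(\Omega)^6$.

For small $\delta$, cover $\supp\eta$ by $\mathcal O(\delta^{-3})$ balls
$B_l=B(x_l,\delta)\subset B$ with bounded overlap. Write $\eta=\sum\chi_l$ with
$\chi_l\in C_c^\infty(B_l)$ and $|\chi_l|+\delta|\nabla\chi_l|\le C$. The affine field
\[
a_l=\tfrac12\big(j_2(x_l)\wedge(x-x_l),\ j_1(x_l)\wedge(x-x_l)\big)
\]
satisfies $|a_l|+|j-Ma_l|\le C\delta$ in $B_l$. Hence
$r_l=a_l+R_\emptyset(1_{B_l}(j-Ma_l))$ satisfies $Mr_l=j$ in $B_l$ and
$\|r_l\|_{L^2(B_l)}\le C\delta^{5/2}$.

The field $\sum\chi_l(u-r_l)$ lies in the span, and it differs from $\eta u$ by
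$e_\delta=\sum\chi_lr_l$. We have $\|e_\delta\|_{L^2}\le C\delta$, while
$Me_\delta=\eta j+\sum[M,\chi_l]r_l$ is bounded in $L^2$. So $e_\delta\to0$ weakly in
$\cH(\Omega)$. Since a closed subspace is weakly closed, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shape}}
If $D\subset G$, apply \eqref{upper} with $\supp\psi\subset G$.

For the converse we use two facts. First, by \eqref{green}, $z=R_\emptyset j$
satisfies
\begin{equation}\label{dual}
\int_\Omega j\cdot u_g\,dx=\int_{\partial\Omega}(\nu\wedge H_z)\cdot(g\wedge\nu)\,dS .
\end{equation}
Second, let $K\subset\Omega$ be compact, and let $z$ solve $Mz=0$ in
$\Omega\setminus K$ with $\nu\wedge E_z=\nu\wedge H_z=0$ on $\Gamma_1$ or on
$\Gamma_2$. Then $z$ vanishes in the component of $\Omega\setminus K$ adjacent to
$\partial\Omega$. To see this, extend $z$ by zero across that part of the boundary and
apply unique continuation.

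Suppose that $I_G\le A$ and $D\not\subset\overline G$. Letting $\tau\to\infty$ gives
\[
|\cB(u_f,u_g)|\le A\|u_f\|_{L^2(G)}\|u_g\|_{L^2(G)} .
\]
So for each $f\in\mathcal D(\Gamma_1)$ there is $j_f\in L^2(G)^6$, of norm at most
$A\|u_f\|_{L^2(G)}$, with $\cB(u_f,u_g)=\int j_f\cdot u_g\,dx$ for all
$g\in\mathcal D(\Gamma_2)$. By \eqref{dual}, $R_\emptyset j_f$ has the same Cauchy data
on $\Gamma_2$ as the reflected field of $u_f$. Let $U_0$ be the component of
$\Omega\setminus(D\cup\overline G)$ adjacent to $\partial\Omega$. Then
\begin{equation}\label{cont}
u_f^D=u_f+R_\emptyset j_f\ \text{ in }U_0,\qquad
\|R_\emptyset j_f\|_{\cH(\Omega)}\le C\|u_f\|_{L^2(G)} .
\end{equation}

The set $U_0$ is a proper open subset of the connected set
$\Omega\setminus\overline G$. So it has a boundary point $x_0$ in that set, and
necessarily $x_0\in D$. Take a ball $B\Subset\Omega\setminus\overline G$ centered at
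$x_0$. Then $U=U_0\cap B$ is a nonempty union of components of $B\setminus D$.

Let $B',\chi,v$ be as in Lemma \ref{lem:dense}, and choose a ball $B''$ with
$\supp\chi\subset B''\Subset B'$. We claim that there are
$f_n\in\mathcal D(\Gamma_1)$ such that
\begin{equation}\label{runge}
u_{f_n}\to v\ \text{ in }L^2(B''),\qquad u_{f_n}\to0\ \text{ in }L^2(G).
\end{equation}
Indeed, let $j\in L^2(G\cup B'')^6$ annihilate all $u_f$ with
$f\in\mathcal D(\Gamma_1)$. By \eqref{dual}, $z=R_\emptyset j$ has zero Cauchy data on
$\Gamma_1$. So it vanishes in the connected set
$\Omega\setminus(\overline G\cup\overline{B''})$. Thus $z|_{B'}$ has compact support,
and $\int_{B''}j\cdot v=\int_{B'}Mz\cdot v=0$. The Hahn--Banach theorem gives
\eqref{runge}.

By the equation, the first convergence in \eqref{runge} holds in $\cH(B'')$. So
\eqref{cont} shows that $\chi1_Uu^D_{f_n}\to1_U\chi v$ in $\cH(O)$. Hence
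$1_U\chi v\in\cZ$. Lemma \ref{lem:dense} gives $1_UC_c^\infty(B)^6\subset\cZ$, which
contradicts Lemma \ref{lem:key}.

It remains to prove \eqref{shape}. If $D\subset\overline G$, then
$\widehat D\subset\overline G$, because $\Omega\setminus\overline G$ is connected. If
$x\in\Omega\setminus\widehat D$, join $x$ to $\partial\Omega$ by a path that avoids $D$.
Take a smooth neighborhood of $D$ whose closure lies in $\Omega$ and avoids the path,
and fill in its cavities. This gives a test domain $G\supset D$ with
$x\notin\overline G$. \qed

\subsection{Proof of Theorem \ref{thm:hull}}
Write $h=h_D(\rho)$. By \eqref{upper} and Proposition \ref{prop:cgo}, for each
$\delta>0$,
\begin{equation}\label{mup}
m_\rho(\tau,s)\le C_\delta\,\tau s\,e^{(h+\delta)(\tau+s)} .
\end{equation}
This proves the assertion for $t>h$, and shows that the upper limit in \eqref{hull}
is at most $h$. If that upper limit were less than some $t<h$, then
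$I_\rho(\cdot,t)$ would be bounded. So it suffices to derive a contradiction from the
assumption that $t<h$ and $I_\rho(\tau,t)\le A$ along a sequence $\tau\to\infty$.
Constants below do not depend on $\tau$ in this sequence.

Choose $x_0\in D$ with $x_0\cdot\rho=h$, and a ball
$B=B(x_0,r)\Subset\Omega\cap\{x\cdot\rho>t\}$. Choose a compact set $K\subset\Omega$
with connected complement whose interior contains $D$ and $\supp Q$. Fix a ball $B_0$
on which $x\cdot\rho>1+\sup_{y\in\Omega}y\cdot\rho$, and a ball
$B_1\supset\overline\Omega\cup\overline{B_0}$. We use propagation of smallness
\cite[Section 5]{ARRV} together with interior estimates: there is
$\vartheta\in(0,1)$ such that every solution of $(\Delta+k^2)v=0$ in $B_1\setminus K$
satisfies
\begin{equation}\label{three}
\|v\|_{C^2(\partial\Omega)}\le
C\|v\|_{L^\infty(B_0)}^{\vartheta}\|v\|_{L^\infty(B_1\setminus K)}^{1-\vartheta}.
\end{equation}
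Now fix $\delta\in(0,r)$ so small that $t_1:=\vartheta t+(1-\vartheta)(h+\delta)<h$.
Fix a cutoff $\psi$ supported in $K\cap\{x\cdot\rho\le h+\delta\}$.

Let $u=u^a_{\tau,\theta}$ with $\theta\in\Theta$, let $w$ be its reflected field, and
let $j$ be as in \eqref{current}. By interior regularity and \eqref{upper},
$j\in C^1_c(\Omega)^6$ and $\|j\|_{C^1}\le C\tau e^{\tau(h+\delta)}$. By assumption,
\[
\Big|\int j\cdot u^{a'}_{s,\theta'}\,dx\Big|\le Ae^{t\tau}e^{ts}
\qquad\text{for all }s\geq\tau_0,\ \theta',\ a' .
\]
Put $v=\cG_{-\tau_0}j$. Proposition \ref{prop:PW} gives a solution $\tilde v$ in
$\{x\cdot\rho>t\}$, locally bounded by $Ce^{t\tau}$, which equals $v$ where
$x\cdot\rho>h+\delta$. Thus $|v|\le Ce^{t\tau}$ on $B_0$. Also
$|v|\le C\tau e^{\tau(h+\delta)}$ on $B_1$, by Lemma \ref{lem:G}. So \eqref{three}
gives $\|v\|_{C^2(\partial\Omega)}\le C\tau e^{t_1\tau}$.

The field $z=(1-\psi)w-v$ is a background solution, and
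$\nu\wedge E_z=-\nu\wedge E_v$ on $\partial\Omega$. Hence
$\|z\|_{\cH(\Omega)}\le C\tau e^{t_1\tau}$. Therefore $\tilde w=z+\tilde v$ satisfies
\[
M\tilde w=0,\qquad|\tilde w|\le C\tau e^{t_1\tau}\qquad\text{in }B,
\]
and $\tilde w=w$ in $B\cap\{x\cdot\rho>h+\delta\}$. By unique continuation,
$u^D=u+\tilde w$ in the component $U_0$ of $B\setminus D$ that contains
$B\cap\{x\cdot\rho>h\}$.

Let $B'=B(x_0,r')$ with $r'<\min(r,h-t_1)$, and $U=U_0\cap B'$. On $B'$ we have
$\tau^{-1}e^{-\zeta\cdot x}\tilde w\to0$ uniformly. By Proposition \ref{prop:cgo}, for
large $\tau$ the six $C^1$ fields $u_l+\tilde w_l$ obtained in this way form a basis
of $\C^6$ at each point of $B'$. So every $\phi\in C_c^\infty(B')^6$ can be written as
$\sum\chi_l(u_l+\tilde w_l)$ with $\chi_l\in C^1_c(B')$. Then
$1_U\phi=\sum\chi_l1_Uu_l^D$, which contradicts Lemma \ref{lem:key} for $B'$. \qed

\section{Enclosing hard and soft obstacles with one parameter}

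Assume (B), and put
\[
I^a_{\rho,\theta}(\tau)=\cB(u^a_{\tau,\theta},u^a_{\tau,-\theta}).
\]
As in \cite{I3}, the second wave is obtained by conjugating the phase, since the
conjugate of a solution does not solve the dissipative equations. If $\sigma=0$, its
electric field is $\pm\overline E$. In that case $I^{\rm m}_{\rho,\theta}$ is the
indicator function of \cite{Z} at $t=0$, up to conjugation and normalization.

\begin{theorem}\label{thm:one}
Let $\rho\in\mathbb S^2$.

{\rm(i)} Let $D$ be the closure of a Lipschitz open set, and let $\theta\in S_\rho$.
Take $a={\rm m}$ and the upper sign if $D$ is hard, and $a={\rm e}$ and the lower
sign if $D$ is soft. Let $\phi_\tau\in H^1_0(\Omega)$ equal
$e^{\zeta(\tau,\theta)\cdot x}$ on $D$ and be harmonic in $O$. Then
\[
I^a_{\rho,\theta}(\tau)=(\pm i\omega+o(1))\int_\Omega|\nabla\phi_\tau|^2dx,\qquad
\lim_{\tau\to\infty}\frac{\log|I^a_{\rho,\theta}(\tau)|}{2\tau}=h_D(\rho).
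\]

{\rm(ii)} Let $D$ be an arbitrary hard obstacle, and suppose that $\sigma>0$ on $D$.
Then
\[
\lim_{\tau\to\infty}\frac1{2\tau}\log\big(|I^{\rm m}_{\rho,\theta_1}(\tau)|
+|I^{\rm m}_{\rho,\theta_2}(\tau)|\big)=h_D(\rho).
\]
\end{theorem}

We start from a bilinear version of the integral equality of \cite{Z}, valid for all
$\sigma$ and all compact $D$. Extend $u^D$ by zero to $D$, so that $w=-u$ there. Put
\[
\langle u,u'\rangle=\int_\Omega(\gamma E\cdot E'+\mu H\cdot H')\,dx .
\]
By the definition of $V_D$, if $\Psi\equiv0$ and $F\in H(\curl,O)$, then
\begin{equation}\label{greenV}
\int_O(\nabla\wedge\Psi\cdot F-\Psi\cdot\nabla\wedge F)\,dx
=\int_{\partial\Omega}(\nu\wedge\Psi)\cdot F\,dS .
\end{equation}

\begin{lemma}\label{lem:id}
We have $\cB(u,u')=i\omega\langle w,w'\rangle$ for hard obstacles, and
$\cB(u,u')=-i\omega\langle w,w'\rangle$ for soft ones.
\end{lemma}

\begin{proof}
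In the hard case $\nabla\wedge H_w=-i\omega\gamma E_w$ in all of $\Omega$. Green's
formula in $\Omega$ for $H_w$ and $E'$ gives $\cB(u,u')=-i\omega\langle w,u'\rangle$.
Formula \eqref{greenV} for $(H')^D$ and $E_w$ gives $\langle w,u'+w'\rangle=0$.

In the soft case $\nabla\wedge E_w=i\omega\mu H_w$ in $\Omega$. Green's formula for
$E_w$ and $H'$ gives $\langle w,u'\rangle=0$. Formula \eqref{greenV} for $(E')^D$ and
$H_w$ gives $i\omega\langle w,u'+w'\rangle=-\cB(u,u')$.
\end{proof}

In both parts of the theorem, the upper bound for the limit follows from \eqref{mup}.

\begin{proof}[Proof of Theorem \ref{thm:one}(i)]
Let $u=u^a_{\tau,\theta}$ and $N=\|\nabla\phi_\tau\|_{L^2(\Omega)}$. For each
$\delta>0$,
\begin{equation}\label{Nlow}
N\ge\tau\|e^{\zeta\cdot x}\|_{L^2(D)}\ge c_\delta e^{\tau(h_D(\rho)-\delta)} .
\end{equation}
Any weak limit point of $\phi_\tau/N$ in $H^1_0(\Omega)$ vanishes on $D$ and is
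harmonic in $O$, so it is zero. Hence $\phi_\tau/N\rightharpoonup0$ and
$\|\phi_\tau\|_{L^2}=o(N)$. By Caccioppoli's inequality, $\nabla\phi_\tau$ is $o(N)$
in $L^2$ outside any neighborhood of $D$.

In the hard case put $(F,b)=(H,\mu)$ and $\iota\Phi=(0,\Phi)$. In the soft case put
$(F,b)=(E,\gamma)$ and $\iota\Phi=(\Phi,0)$. We show that
\begin{equation}\label{wasym}
w=-\iota(b^{-1/2}\nabla\phi_\tau)+o(N)\qquad\text{in }L^2(\Omega).
\end{equation}
On $D$ this follows from Proposition \ref{prop:cgo} and \eqref{Nlow}.

Let $\Phi=\nabla(\psi b^{-1/2}\phi_\tau)$, which is $b^{-1/2}\nabla\phi_\tau+o(N)$ in
$L^2(\Omega)$. By Proposition \ref{prop:cgo} and Maxwell's equations, $F-\Phi$ is
$o(N)$ in $H(\curl,\operatorname{int}D)$. A Lipschitz set has a bounded extension
operator for $H(\curl)$ \cite{HLZ}. So $(F-\Phi)|_D$ extends to a field $\Psi$,
compactly supported in $\Omega$, which is $o(N)$ in $H(\curl,\Omega)$. Then
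$\Phi+\Psi\equiv F$. Hence $z=w+\iota(\Phi+\Psi)$ lies in $X$, and
$\nu\wedge E_z=0$ on $\partial\Omega$. Moreover
\[
Mz=\mp i\omega\,\iota g+o(N)\ \text{ in }L^2(O),\qquad g=\psi b^{1/2}\nabla\phi_\tau .
\]

Here $g/N\rightharpoonup0$, $g$ vanishes near $\partial\Omega$, and $\nabla\cdot g/N$ is
bounded in $L^2(O)$. So $R_D\iota g/N\rightharpoonup0$, and both of its components
have curl and divergence bounded in $L^2(O)$. On each of $\partial D$ and
$\partial\Omega$, one component has zero tangential trace. By the equation, the other
has zero normal trace there. Weber's theorem \cite{W} states that, on a bounded
Lipschitz domain, the fields in $H(\curl)\cap H(\operatorname{div})$ with either of
these boundary conditions embed compactly in $L^2$. We apply it after multiplying by
$\psi$ and by $1-\psi$. This gives $z=o(N)$ in $L^2(O)$, and \eqref{wasym} follows.

For the second wave, \eqref{wasym} holds with $\overline{\phi_\tau}$ in place of
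$\phi_\tau$. So $\langle w,w'\rangle=(1+o(1))N^2$. Lemma \ref{lem:id} and \eqref{Nlow}
finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}(ii)]
For $F\in H(\curl,\Omega)$ define the trace seminorm
\[
|F|_D=\inf\{\|\Phi\|_{H(\curl,\Omega)}:\Phi\equiv F\}.
\]
It satisfies $|mF|_D\le C\|m\|_{C^1(\overline\Omega)}|F|_D$, and it vanishes only if
$F\equiv0$. Let $\theta$ range over $\{\pm\theta_1,\pm\theta_2\}$. Write
$e_\theta=e^{\zeta(\tau,\theta)\cdot x}$, let $H_\theta$ be the magnetic field of
$u^{\rm m}_{\tau,\theta}$, and put $N=\max_\theta|H_\theta|_D$.

\emph{Step 1: a lower bound for $N$.}
By Proposition \ref{prop:cgo}, the fields $H_{\theta'}/(\tau e_{\theta'})$ with
$\theta'\in\Theta$ converge in $C^1$ to a frame of $\C^3$. Let $c_{\theta'}$ be the
coordinates of $c\in C^1(\overline\Omega)^3$ with respect to these fields. Then
\[
c\,e_\theta=\sum_{\theta'\in\Theta}\tau^{-1}c_{\theta'}\,(e_\theta/e_{\theta'})\,H_{\theta'} .
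\]
The quotients $e_\theta/e_{\theta'}$ have modulus one and gradient $\mathcal O(\tau)$.
Hence, for large $\tau$,
\begin{equation}\label{mult}
|c\,e_\theta|_D\le C\big(\|c\|_\infty+\tau^{-1}\|\nabla c\|_\infty\big)N .
\end{equation}
No point of $D$ is removable. So for each $\delta>0$ there is
$\varphi\in C_c^\infty(\Omega)^3$, supported in $\{x\cdot\rho>h_D(\rho)-\delta\}$, with
$|\varphi|_D>0$. Taking $c=\varphi/e_\theta$ in \eqref{mult} gives
\begin{equation}\label{Nlow2}
N\ge c_\delta e^{\tau(h_D(\rho)-\delta)} .
\end{equation}

\emph{Step 2: the two waves have almost conjugate traces.}
Write $H_\theta=\nabla(\mu^{-1/2}e_\theta)+e_\theta R$. By Proposition \ref{prop:cgo},
$\|R\|_{C^1}=o(\tau)$, and
\[
\zeta\wedge R+\nabla\wedge R=-i\omega\gamma E/e_\theta=o(\tau)
\]
uniformly. Hence $\zeta\wedge R=o(\tau)$. We have $R=\alpha\zeta+c$ with
$\alpha=\rho\cdot R/\tau$ and $c=-\rho\wedge(\zeta\wedge R)/\tau$. Therefore
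\[
H_\theta=e_\theta\big[(\mu^{-1/2}+\alpha)\zeta+\nabla\mu^{-1/2}+c\big],\qquad
\|\alpha\|_{C^1}+\|c\|_\infty+\tau^{-1}\|\nabla c\|_\infty\to0 .
\]
Solving for $\zeta e_\theta$ and using \eqref{mult}, we get
$|\zeta e_\theta|_D\le CN$. Since $\mu$ is real, only the terms containing $\alpha$
and $c$ survive in $H_{-\theta}-\overline{H_\theta}$. Thus
\begin{equation}\label{conj}
|H_{-\theta}-\overline{H_\theta}|_D=o(N).
\end{equation}

\emph{Step 3: coercivity.}
Choose $\theta$ with $|H_\theta|_D=N$. Let $w,w'$ be the reflected fields of
$u^{\rm m}_{\tau,\theta}$ and $u^{\rm m}_{\tau,-\theta}$. Since $-H_w\equiv H_\theta$,
we have $N\le C\|w\|_{L^2(\Omega)}$. By \eqref{conj} there is
$\Phi\equiv H_{-\theta}-\overline{H_\theta}$ with $\|\Phi\|_{H(\curl,\Omega)}=o(N)$.
Then $\Psi=H_{w'}-\overline{H_w}+\Phi\equiv0$, and \eqref{greenV} with $F=E_w$ gives
\[
\int_\Omega(\nabla\wedge\Psi\cdot E_w-i\omega\mu\Psi\cdot H_w)\,dx=0 .
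\]
Expanding $\Psi$, we obtain
\[
\langle w,w'\rangle=S+o\big(\|w\|^2_{L^2(\Omega)}\big),\qquad
S=\int_\Omega(\mu|H_w|^2-\overline\gamma|E_w|^2)\,dx .
\]

Let $\cN\subset\Omega$ be a neighborhood of $D$ on which $\sigma$ has a positive lower
bound, and let $\psi$ be a cutoff supported in $\cN$. Then
$\|E_w\|^2_{L^2(\cN)}\le C\operatorname{Im}S$. We have
$(1-\psi)w=-R_\emptyset[M,\psi]w$. So Caccioppoli's inequality in $\cN\setminus D$
gives
\[
\|(1-\psi)w\|_{L^2}\le C\|w\|_{L^2(\supp\nabla\psi)}\le C\|E_w\|_{L^2(\cN)} .
\]
Hence $\|E_w\|^2_{L^2(\Omega)}\le C|S|$, and the real part of $S$ then gives
$\|w\|^2_{L^2(\Omega)}\le C|S|$. By Lemma \ref{lem:id},
$|I^{\rm m}_{\rho,\theta}(\tau)|\ge cN^2$ for large $\tau$. The same lemma gives
$I^{\rm m}_{\rho,-\theta}=I^{\rm m}_{\rho,\theta}$, so \eqref{Nlow2} completes the proof.
\end{proof}

\begin{remark}
A single indicator function can miss a screen. In a homogeneous medium, let $D$ be a
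soft disc with normal $\rho\wedge\theta$. The electric field of
$u^{\rm m}_{\tau,\theta}$ is normal to $D$, so there is no reflection and
$I^{\rm m}_{\rho,\theta}$ vanishes identically. Thus the formula of \cite{Z} for soft
obstacles does not extend unchanged to all compact sets.
\end{remark}

\begin{remark}
We do not know whether a one-parameter formula like that in Theorem
\ref{thm:one}(ii) holds for all soft obstacles, or for all hard obstacles when
$\sigma$ vanishes on $D$. Step 2 uses that $\mu$ is real, and Step 3 uses absorption.
In these cases the support function is given by Theorem \ref{thm:hull}.
\end{remark}

\appendix
\section{Removable points and well-posedness}

\begin{proposition}\label{prop:rem}
Let $D\subset\Omega$ be any compact set, and let $D_*$ be the set of its non-removable
points. Then $D_*$ is compact and has no removable points. The hard problems for $D$
and $D_*$ have the same solutions, and so do the soft problems.
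\end{proposition}

\begin{proof}
Removability is an open condition, so $D_*$ is compact. A partition of unity gives
$C_c^\infty(\Omega\setminus D_*)^3\subset V_D$. Hence $V_{D_*}=V_D$, and $D_*$ has no
removable points. Elements of $V_D$ vanish a.e.\ on $D$, so $|D\setminus D_*|=0$.
Finally, $H(\curl,\Omega\setminus D)$ is the domain of the adjoint of
$\nabla\wedge$ on $V_D$, and likewise for $D_*$. So the two problems have the same
spaces and the same operators.
\end{proof}

\begin{proposition}\label{prop:wp}
Assume {\rm(A)}. Let $D$ be hard or soft, and let $\sigma$ be uniformly positive
definite in a neighborhood $\cN\subset\Omega$ of $D$. Then every $\omega>0$ is
non-resonant.
\end{proposition}

\begin{proof}
Let $u\in X$ satisfy $\nu\wedge E|_{\partial\Omega}=0$, and put $j=Mu$. Norms are those
of $L^2$. By \eqref{greenV}, $\int_O\nabla\cdot(E\wedge\overline H)\,dx=0$. The real
part of this identity gives
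\begin{equation}\label{diss}
\|E\|^2_{L^2(\cN\setminus D)}\le C\|j\|\,\|u\| .
\end{equation}
Without the obstacle, the same computation and unique continuation show that $j=0$
implies $u=0$. That problem satisfies the Fredholm alternative, by the compact
embedding of \cite{W}. So $R_\emptyset$ exists and is bounded.

Take cutoffs $\psi,\psi_1$ supported in $\cN$, with $\psi_1=1$ on $\supp\psi$. The
identity $\int_O\nabla\cdot(\psi_1^2E\wedge\overline H)\,dx=0$ gives the Caccioppoli
inequality
\[
\|\psi_1H\|\le C\big(\|E\|_{L^2(\cN\setminus D)}+\|j\|\big).
\]
Since $(1-\psi)u=R_\emptyset((1-\psi)j-[M,\psi]u)$, the same bound holds for $\|u\|$.
With \eqref{diss} this yields $\|u\|\le C\|Mu\|$.

On the domain $\{u\in X:\nu\wedge E|_{\partial\Omega}=0\}$ the operator
$(E,H)\mapsto(\nabla\wedge H,\nabla\wedge E)$ is self-adjoint. Indeed, after
localization by $\psi$ and $1-\psi$, this is the adjointness of the curl operators on
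$H_0(\curl,O)$ and $H(\curl,O)$. Thus $M$ is closed, and
$M^*u=\overline{M\overline u}$ on the same domain. Both $M$ and $M^*$ are bounded
below, so $M$ has a bounded inverse.
\end{proof}

\end{document}
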